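\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bR}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bS}{\mathbf S}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}
\title[Double divergence equations beyond Dini mean oscillation]
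{Interior and boundary regularity for elliptic equations in double divergence form beyond Dini mean oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a solution of an elliptic equation in double divergence form is locally a $C^1$ function times a fixed positive continuous function. In particular, it is differentiable at its zeros. The leading coefficients are assumed to lie in $B^0_{\infty,1}$ and to have square Dini mean oscillation. This is strictly weaker than Dini mean oscillation, and examples show that neither of the two requirements can be dropped. For zero boundary values we prove differentiability at boundary points satisfying an exterior Dini condition, which covers $C^{1,\mathrm{Dini}}$ and convex domains. In uniform domains with the capacity density condition, we prove that equations in double divergence, non-divergence, and divergence form have the same boundary behavior and comparable Green's functions. These results extend work of Choi, Dong, Kim, and Kim and of Dong, Kim, and Sirakov.
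\end{abstract}
\maketitle

\section{Introduction and main results}

Let $d\ge2$. The subject of this paper is the operator in double divergence form
\[
L^*u=D_{ij}(a^{ij}u)-D_i(b^iu)+cu=\dv^2(\bA u)-\dv(\vec bu)+cu,
\]
the formal adjoint of $Lv=\tr(\bA D^2v)+\vec b\cdot Dv+cv$. Repeated indices are summed, and for some constants $0<\lambda\le\Lambda$,
\begin{equation}\label{ell}
a^{ij}=a^{ji},\qquad \lambda\abs{\xi}^2\le \bA(x)\xi\cdot\xi\le\Lambda\abs{\xi}^2,\qquad x,\xi\in\bR^d.
\end{equation}

The equation $L^*u=0$ describes invariant densities of diffusions \cite{BKRS}. Its solutions can be as rough as the coefficients, since $u=1/a$ solves $\Delta(au)=0$. By \cite{DK17,DEK18}, they are continuous when $\bA$ has Dini mean oscillation (DMO), which means that
\[
\int_0^1\frac{\omega_{\bA}(r)}r\,dr<\infty,\qquad
\omega_f(r):=\sup_x\fint_{B_r(x)}\abs{f-(f)_{B_r(x)}},\qquad (f)_B:=\fint_Bf.
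\]

More is true on the zero set. For H\"older coefficients, Leit\~ao, Pimentel, and Santos \cite{LPS} obtained $C^{1-\varepsilon}$ regularity there. Choi, Dong, Kim, and Kim \cite{CDKK} proved that for DMO coefficients a solution is differentiable at its zeros, including zeros on the boundary of a $C^{1,\alpha}$ domain. They deduced an upper bound for the Green's function, which Chen and Wang \cite{CW} had found for Dini continuous coefficients in $C^{1,1}$ domains. Dong, Kim, and Sirakov \cite{DKS} added the Hopf--Oleinik lemma and the matching lower bound, again for DMO coefficients in $C^{1,\alpha}$ domains. In general domains, Dong, Kim, and Kim \cite{DKK} showed that boundary continuity is governed by Wiener's criterion.

Three questions remain. Is there a $C^1$ regularity statement valid at every point, and not only at zeros? Is DMO the right condition on $\bA$? For which domains does boundary differentiability hold? We address all three.

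We first describe the coefficients. Fix an even function $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. Let $P_{\le k}$ be the Fourier multiplier with symbol $\chi(2^{-k}\xi)$, and let $P_0=P_{\le0}$ and $P_k=P_{\le k}-P_{\le k-1}$ for $k\ge1$. For $f\in L^\infty(\bR^d)$ and $k\ge0$, put
\[
\mu_k(f)=\norm{P_kf}_{L^\infty},\qquad
\sigma_k(f)=\sup_x\Big(\fint_{B_{2^{-k}}(x)}\abs{f-(f)_{B_{2^{-k}}(x)}}^2\Big)^{1/2}.
\]
We write $f\in\cX$ if
\begin{equation}\label{X}
\norm f_{\cX}:=\sum_{k\ge0}\mu_k(f)+\Big(\sum_{k\ge0}\sigma_k(f)^2\Big)^{1/2}<\infty.
\end{equation}
The first sum is the norm of the Besov space $B^0_{\infty,1}$, so $f$ is uniformly continuous and $\norm f_{L^\infty}\le\norm f_\cX$. The second is a square Dini condition on the mean oscillation. A \emph{majorant} of $f$ is a summable sequence $(\alpha_k)$ with $\mu_k(f)+\sigma_k(f)^2\le\alpha_k$.

Every bounded DMO function belongs to $\cX$ (Lemma~\ref{lemX}), and the inclusion is strict. Indeed, $f(x)=\sum_{k\ge1}k^{-3/2}\cos(2^kx_1)$ satisfies $\mu_k(f)\lesssim k^{-3/2}$ and $\sigma_k(f)\lesssim1/k$. On the other hand, $\omega_f(2^{-k})\gtrsim1/k$ for large $k$, because the $L^1$ and $L^2$ norms of a lacunary series are comparable \cite[Chapter~V]{Zyg}.

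Our standing assumptions are \eqref{ell} and
\begin{equation}\label{hyp}
\bA,\ \vec g\in\cX,\qquad \vec b,\ h\in L^{p_0}(\bR^d),\qquad c\in L^{p_0/2}(\bR^d),\qquad d<p_0<\infty.
\end{equation}
A locally bounded function $u$ is a weak solution of
\begin{equation}\label{eq}
L^*u=\dv\vec g+h
\end{equation}
in an open set $U$ if $\int uL\varphi=\int(h\varphi-\vec g\cdot D\varphi)$ for all $\varphi\in C_c^\infty(U)$. A further term $\dv^2\mathbf f$ with $D\mathbf f\in\cX$ is included by replacing $\vec g$ with $\vec g+\dv\mathbf f$.

\begin{theorem}\label{thm1}
Assume \eqref{ell} and \eqref{hyp}. There is $r_0>0$ such that for every $x^o\in\bR^d$ there is a continuous solution $W$ of $L^*W=0$ in $B_{r_0}(x^o)$, with $\frac12\le W\le2$, which has the following property. If $0<R\le r_0$ and $u$ is a weak solution of \eqref{eq} in $B_R(x^o)$, then $u/W\in C^1(B_R(x^o))$ and
\[
\norm{D(u/W)}_{L^\infty(B_{R/2}(x^o))}\le C\Big(\frac1R\fint_{B_R(x^o)}\abs u+\norm{\vec g}_\cX+\norm h_{L^{p_0}}\Big).
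\]
Here $r_0$ and $C$ depend only on $d$, $\lambda$, $\Lambda$, $p_0$, $\norm{\vec b}_{L^{p_0}}$, $\norm c_{L^{p_0/2}}$, and a majorant of $\bA$. In particular, $u$ is differentiable at each of its zeros, where $Du=W\,D(u/W)$.
\end{theorem}

Thus $Du$ is continuous along the zero set, and this set is a $C^1$ hypersurface near each zero at which $Du\ne0$.

For the boundary results, let $\Omega$ be a bounded domain and $d_x=\dist(x,\partial\Omega)$. Functions vanishing on $\partial\Omega$ are extended by zero. We call $u$ differentiable at $x^o\in\partial\Omega$ if it has a first order expansion as $x\to x^o$ within $\overline\Omega$. We assume the capacity density condition: for some $\kappa>0$,
\begin{equation}\label{cdc}
\operatorname{cap}\big(\overline{B_r(\xi)}\setminus\Omega,\,B_{2r}(\xi)\big)\ge\kappa r^{d-2},\qquad \xi\in\partial\Omega,\quad r>0.
\end{equation}
It holds in Lipschitz domains, and more generally when the complement of $\Omega$ occupies a fixed proportion of each such ball.

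\begin{theorem}\label{thm2}
Assume \eqref{ell}, \eqref{hyp}, and \eqref{cdc}. Let $x^o\in\partial\Omega$. Suppose that there are a unit vector $\vec n$ and a bounded nondecreasing function $\varrho\ge0$ with $\int_0^1\varrho(t)\,dt/t<\infty$ such that
\begin{equation}\label{ext}
(x-x^o)\cdot\vec n\ge-\abs{x-x^o}\,\varrho(\abs{x-x^o}),\qquad x\in\Omega.
\end{equation}
Let $0<R\le r_0$, and let $u\in C(\overline\Omega\cap B_R(x^o))$ solve \eqref{eq} in $\Omega\cap B_R(x^o)$ and vanish on $\partial\Omega$. Then $u$ is differentiable at $x^o$, with derivative parallel to $\vec n$. Moreover,
\[
\abs{u(x)}\le C\abs{x-x^o}\Big(\frac1R\fint_{B_R(x^o)}\abs u+\norm{\vec g}_\cX+\norm h_{L^{p_0}}\Big),\qquad\abs{x-x^o}\le R/4,
\]
where $C$ does not depend on $u$, $R$, $\vec g$, or $h$.
\end{theorem}

This applies at every boundary point of a $C^{1,\mathrm{Dini}}$ domain and of a convex domain. The Dini condition cannot be omitted even for the Laplacian; see \cite{Wid}.

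The next theorem gives a necessary and sufficient condition for differentiability. Recall that $\Omega$ is \emph{uniform} if any $x,y\in\Omega$ are joined in $\Omega$ by a curve of length at most $C\abs{x-y}$ such that, for each point $z$ on it, one of the two arcs ending at $z$ has length at most $Cd_z$. Lipschitz and NTA domains are uniform and satisfy \eqref{cdc}.

\begin{theorem}\label{thm3}
Assume \eqref{ell}, \eqref{hyp}, and \eqref{cdc}, and let $\Omega$ be uniform. Let $x^o\in\partial\Omega$, and let $u,H\in C(\overline\Omega\cap B_R(x^o))$ vanish on $\partial\Omega$, with $L^*u=0$ and $H>0$ in $\Omega\cap B_R(x^o)$.
\begin{enumerate}
\item[(i)] Suppose that $H$ is an $H^1_{\rm loc}$ solution of $\dv(\bA DH)=0$, or a $W^{2,d}_{\rm loc}$ solution of $\tr(\bA D^2H)=0$. Then $u/H$ extends continuously to $\overline\Omega\cap B_R(x^o)$. The extension is positive if $u>0$.
\item[(ii)] Suppose that $\sum_k\abs{(\bA)_{B_{2^{-k}}(x^o)}-\bA(x^o)}<\infty$ and that $H$ solves the constant coefficient equation $\tr(\bA(x^o)D^2H)=0$. Then there is $a\in\bR$, positive if $u>0$, such that
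\[
\sup_{B_r(x^o)}\abs{u-aH}=o\Big(\sup_{B_r(x^o)}H\Big)\quad\text{as }r\to0.
\]
\end{enumerate}
In both cases $u$ is differentiable at $x^o$ if $H$ is, and the converse holds when $u>0$.
\end{theorem}

The sum in (ii) converges whenever $\bA$ is Dini continuous at $x^o$. In that case boundary differentiability for $L^*$ reduces, by a linear change of variables, to the same question for harmonic functions.

Finally, neither exponent in \eqref{X} can be raised.

\begin{theorem}\label{thm4}
For each of the two properties below, there are a continuous matrix $\bA$ that has this property and satisfies \eqref{ell}, and a continuous weak solution of $\dv^2(\bA u)=0$ in $B_1$, such that $u=0$ on $\{x_1=0\}$ and $u(t\vec e_1)/t\to\infty$ as $t\to0^+$.
\begin{enumerate}
\item[(a)] $\abs{\bA(x)-\bA(y)}\le\omega(\abs{x-y})$, where $\omega$ is any prescribed concave modulus of continuity with $\int_0^1\omega(t)\,dt/t=\infty$. In particular, one can have $\sum\sigma_k(\bA)^2<\infty$ and $\sum\mu_k(\bA)^s<\infty$ for all $s>1$.
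\item[(b)] $\sum\mu_k(\bA)<\infty$ and $\sum\sigma_k(\bA)^s<\infty$ for all $s>2$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{CDKK} the coefficients and data are given only in $\Omega$. DMO functions extend to $\bR^d$ by a cutoff for interior questions, and by reflection across the boundary when $\Omega$ is Lipschitz. So Theorem~\ref{thm1} strengthens the interior theorem of \cite{CDKK}, with all its lower order and inhomogeneous terms; see Remark~\ref{rmkmod} for rates. The boundary theorem of \cite{CDKK} also allows the boundary values $\mathbf f\nu\cdot\nu/\bA\nu\cdot\nu$. We treat only zero boundary values, and Theorem~\ref{thm2} gives no rate of convergence. Also, \cite{DKS} covers supersolutions and Green's functions of operators with lower order terms, which we do not consider.
\end{remark}

Several ingredients are borrowed. Quotients of adjoint solutions were studied by Bauman \cite{Bau}. The conversion of $L$ to divergence form by a positive adjoint solution and a skew-symmetric potential is a device from homogenization \cite{AL,BLL}. Square Dini conditions for differentiability appear in the work of Maz'ya and McOwen \cite{MM}, and Koch and Sickel \cite{KS} applied multipliers of $B^0_{\infty,1}$ to elliptic regularity. One-sided boundary iterations for non-divergence equations are used in \cite{LW}. Ancona \cite{Anc97} compared the Green's functions of operators that are close near the boundary in a Dini sense.

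The main points here are the following. The space $\cX$ is an algebra preserved by singular integrals, so the conversion to divergence form loses nothing. Moreover, in the $L^1$ norm, the error made by freezing the coefficients is linear in $\mu_k$ but quadratic in $\sigma_k$, even near a rough boundary.

Theorems \ref{thm1}, \ref{thm2}, \ref{thm3}, and \ref{thm4} are proved in Sections \ref{sec2}, \ref{sec3}, \ref{sec4}, and \ref{sec5}, respectively. Section~\ref{sec6} contains the Green's function estimates, stated as Theorem~\ref{thm5}. The properties of $\cX$ are proved in the Appendix.

\section{Proof of Theorem~\ref{thm1}}\label{sec2}

\subsection{Equations in divergence form}

\begin{lemma}\label{lemX}
\begin{enumerate}
\item[(a)] $\cX$ is a Banach space with $\norm{fg}_\cX\le C\norm f_\cX\norm g_\cX$. It contains all bounded DMO functions, and $C^\gamma(\bR^d)\subset\cX$ continuously for $\gamma>0$.
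\item[(b)] A Fourier multiplier whose symbol satisfies $\abs{D^jm(\xi)}\le C_j(1+\abs\xi)^{-j}$ for all $j\ge0$ is bounded on $\cX$.
\item[(c)] The map $f\mapsto f(2\,\cdot)$ is bounded on $\cX$. For $n\ge0$, the function $f_n(x)=f(x_0+2^{-n}x)$ satisfies $\norm{f_n}_\cX\le\norm f_\cX$. If $\zeta\in C_c^\infty$, then $\norm{\zeta(f_n-f(x_0))}_\cX\to0$ as $n\to\infty$, at a rate depending only on $\zeta$ and a majorant of $f$.
\item[(d)] Let $(\alpha_l)$ be a majorant of $f$ and $e_j=\sum_l2^{-\abs{l-j}/2}\alpha_l$. Let $B$ be a ball of radius $\rho\in(2^{-j-1},2^{-j}]$, and let $\Theta\in C^{1/2}(\bR^d)$ vanish outside $B$. Then
\[
\fint_{2B}\abs{f-(f)_{2B}}^2\le Ce_j,\qquad
\Abs{\fint_B(f-(f)_B)\Theta}\le Ce_j\big(\norm\Theta_{L^\infty}+\rho^{1/2}[\Theta]_{C^{1/2}}\big).
\]
If $B'\supset B$ is a ball of radius $2^{-k}$ with $0\le k\le j$, then $\abs{(f)_B-(f)_{B'}}\le C\sum_{l=k}^je_l$.
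\end{enumerate}
\end{lemma}

\begin{proof}
See the Appendix.
\end{proof}

Define $q$ by $1/q=1/d+1/p_0$. Then $d/2<q<\min(d,p_0/2)$ and
\[
W^{2,q}(\bR^d)\subset W^{1,p_0}(\bR^d)\subset C^{1-d/p_0}(\bR^d)\subset\cX.
\]
Given a constant elliptic matrix $\bA_0$, let $\Gamma$ be the fundamental solution of $a_0^{ij}D_{ij}$ multiplied by a smooth cutoff equal to $1$ on $B_{20}$. Then
\[
a_0^{ij}D_{ij}(\Gamma*f)=f+\theta*f,
\]
where $\theta\in C_c^\infty$ vanishes on $B_{20}$. If $f$ is supported in $B_5$, then $\theta*f=0$ in $B_{15}$. The function $\widehat\Gamma$ is a smooth symbol of order $-2$. Hence the following convolution operators are bounded:
\begin{equation}\label{Gamma}
D^2\Gamma:\cX\to\cX,\qquad D\Gamma:L^{p_0}\to\cX,\qquad\Gamma:L^q\to W^{2,q}.
\end{equation}

We call a matrix $\bM\in\cX$ \emph{admissible} if its symmetric part $\bM^s$ is uniformly positive definite. We write $\bM^a=\bM-\bM^s$. Constants in estimates for admissible matrices may depend on the ellipticity constant and on a majorant.

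\begin{lemma}\label{lemC1}
Let $\bM$ be admissible, $\vec F\in\cX$, $\psi\in L^\infty$, and $0<r\le1$. If $v\in H^1(B_r)$ solves $\dv(\bM Dv)=\dv\vec F+\psi$ in a ball $B_r$, then $v\in C^1(B_r)$ and
\[
\norm{Dv}_{L^\infty(B_{r/2})}\le CQ,\qquad Q:=\Big(\fint_{B_r}\abs{Dv}^2\Big)^{1/2}+\norm{\vec F}_\cX+r\norm\psi_{L^\infty}.
\]
If $\bM$ is sufficiently close in $\cX$ to a constant matrix satisfying \eqref{ell}, then $C=C(d,\lambda,\Lambda,p_0)$.
\end{lemma}

\begin{proof}
By a covering, a dilation, and Lemma~\ref{lemX}(c), we may assume that the equation holds in $B_4$, that $\bM=\bA_0+\bE$ there with $\bA_0$ constant and $\norm\bE_\cX$ small, and that $(v)_{B_4}=0$. It suffices to bound $Dv$ in $B_1$. Since $\norm\bE_{L^\infty}$ is small, the $W^{1,p}$ estimate of \cite{Mey} gives $\norm v_{W^{1,p_0}(B_3)}\le CQ$.

Take $\zeta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. Then $w=\zeta v$ satisfies
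\[
a_0^{ij}D_{ij}w=\dv\big(-\bE Dw+\zeta\vec F+v\bM D\zeta\big)+\zeta\psi+(\bM Dv-\vec F)\cdot D\zeta.
\]
Convolving with $D\Gamma$ and using \eqref{Gamma}, we get
\begin{equation}\label{fix0}
Dw+D\Gamma*\dv(\bE Dw)=\vec G,\qquad\norm{\vec G}_\cX+\norm{\vec G}_{L^2}\le CQ.
\end{equation}
The operator $\vec V\mapsto D\Gamma*\dv(\bE\vec V)$ has norm at most $\frac12$ both on $L^2$ and on $\cX$. So the Neumann series for $Dw$ converges in both spaces, and $\norm{Dw}_\cX\le CQ$.
\end{proof}

\subsection{Reduction to divergence form}

\begin{lemma}\label{lemskew}
Let $\bB\in\cX$ be a symmetric matrix and $\vec\beta\in L^{p_0}(\bR^d)$. Suppose that $\dv^2\bB=\dv\vec\beta$ in $B_4$. Then there is a skew-symmetric $\bS$ with $\norm\bS_\cX\le C(\norm\bB_\cX+\norm{\vec\beta}_{L^{p_0}})$ such that
\[
\dv\big((\bB+\bS)^TD\phi\big)=\tr(\bB D^2\phi)+\vec\beta\cdot D\phi\quad\text{in }B_2,\qquad\phi\in W^{2,q}_{\rm loc}.
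\]
\end{lemma}

\begin{proof}
Put $J^i=D_jB^{ij}-\beta^i$, so that $\dv\vec J=0$ in $B_4$. It suffices to find $\bS$ with $D_jS^{ij}=-J^i$ in $B_2$. The identity then holds for smooth $\phi$, and in general by density.

Let $\Gamma$ correspond to the Laplacian. By \eqref{Gamma}, $S_1^{ij}=\Gamma*(D_iJ^j-D_jJ^i)$ obeys the required bound in $\cX$. The vector field
\[
V^i:=D_jS_1^{ij}+J^i=D_i\Gamma*\dv\vec J-\theta*J^i
\]
is smooth and divergence free in $B_4$. Its $C^1(B_3)$ norm obeys the same bound, because $\Gamma$ is smooth away from the origin. The matrix
\[
S_2^{ij}(x)=\int_0^1t^{d-2}\big(V^i(tx)x_j-V^j(tx)x_i\big)\,dt
\]
satisfies $D_jS_2^{ij}=\int_0^1\frac d{dt}\big(t^{d-1}V^i(tx)\big)\,dt=V^i$. Take $\bS=\bS_1-\zeta\bS_2$, where $\zeta\in C_c^\infty(B_3)$ equals $1$ on $B_2$.
\end{proof}

\begin{lemma}\label{lemred}
There is $r_0\in(0,1]$, depending only on the quantities in Theorem~\ref{thm1}, with the following property. For every $x^o$ there are $W,Z\in\cX$ with values in $[\frac12,2]$, with $Z-1\in W^{2,q}$, and an admissible matrix $\bM$, such that in $B_{r_0}(x^o)$
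\begin{equation}\label{conv}
L^*W=0,\qquad\bM^s=WZ\bA,\qquad WL(Z\phi)=\dv(\bM^TD\phi)\quad\text{for }\phi\in W^{2,q}_{\rm loc}.
\end{equation}
If $c=0$, then $Z=1$.

Furthermore, let $U\subset B_{r_0}(x^o)$ be open, and let $u\in\bigcap_{s<\infty}L^s_{\rm loc}(U)$ satisfy \eqref{eq} in $U$ in the sense of distributions. Then $v=u/W$ belongs to $H^1_{\rm loc}(U)$ and
\begin{equation}\label{veq}
\dv(\bM Dv)=\dv\vec F\ \text{ in }U,\qquad\norm{\vec F}_\cX\le C\big(\norm{\vec g}_\cX+\norm h_{L^{p_0}}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $x^o=0$ and $\bA_0=\bA(0)$. We dilate by a large power of $2$ and modify the coefficients outside $B_4$ by a cutoff. By Lemma~\ref{lemX}(c), we may then assume that $\bE=\bA-\bA_0$, $\vec b$, and $c$ are supported in $B_5$ and that
\[
\norm\bE_\cX+\norm{\vec b}_{L^{p_0}}+\norm c_{L^{p_0/2}}\le\varepsilon,
\]
where $\varepsilon$ is as small as we wish. We prove the assertions in $B_2$.

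\emph{Step 1: construction of $W$, $Z$, and $\bM$.} By \eqref{Gamma} and the contraction principle, the equations
\begin{equation}\label{fix1}
\begin{aligned}
W&=1-\Gamma*\big(\dv^2(\bE W)-\dv(\vec bW)+cW\big),\\
Z&=1-\Gamma*\big(\tr(\bE D^2Z)+\vec b\cdot DZ+cZ\big)
\end{aligned}
\end{equation}
have solutions with $\norm{W-1}_\cX+\norm{Z-1}_{W^{2,q}}\le C\varepsilon$. They satisfy $L^*W=0$ and $LZ=0$ in $B_4$. Consequently,
\[
WL(Z\phi)=\tr(WZ\bA D^2\phi)+\vec\beta\cdot D\phi,\qquad\vec\beta:=W(Z\vec b+2\bA DZ),\qquad\norm{\vec\beta}_{L^{p_0}}\le C\varepsilon.
\]
The operator $L$ is bounded from $W^{2,q}$ to $L^q$, so compactly supported $W^{2,q}$ functions are admissible test functions. Testing $L^*W=0$ with $Z\phi$, where $\phi\in C_c^\infty(B_4)$, gives $\dv^2(WZ\bA)=\dv\vec\beta$ in $B_4$. Apply Lemma~\ref{lemskew} to $\bB=WZ\bA-\bA_0$ and put $\bM=WZ\bA+\bS$. Then \eqref{conv} holds and $\norm{\bM-\bA_0}_\cX\le C\varepsilon$.

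\emph{Step 2: the equation for $v$.} Testing \eqref{eq} with $Z\phi$, we obtain
\begin{equation}\label{veryweak}
\int v\dv(\bM^TD\phi)=-\int\vec F\cdot D\phi
\end{equation}
for all $\phi\in W^{2,q}$ with compact support in $U$. Here
\[
\vec F=Z\vec g+D\Gamma*\big(1_{B_4}(hZ-\vec g\cdot DZ)\big),
\]
with $\Gamma$ corresponding to the Laplacian. The bound for $\vec F$ follows from \eqref{Gamma}.

It remains to show that $v\in H^1_{\rm loc}(U)$, for then we can integrate by parts in \eqref{veryweak}. Let $\zeta\in C_c^\infty(U)$ and let $\vec\Phi\in C_c^\infty(B_2)$ be a vector field. For small $\varepsilon$, the map $L:W^{2,q}\cap W_0^{1,q}(B_2)\to L^q(B_2)$ is a small perturbation of an isomorphism. So there is $\phi\in W^{2,q}\cap W^{1,q}_0(B_2)\subset H^1_0(B_2)$ with
\[
\dv(\bM^TD\phi)=WL(Z\phi)=\dv\vec\Phi.
\]
The energy inequality gives $\norm{D\phi}_{L^2}\le C\norm{\vec\Phi}_{L^2}$. Now
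\[
\dv(\bM^TD(\zeta\phi))-\zeta\dv\vec\Phi=2\bM^sD\zeta\cdot D\phi+\phi\big(\tr(\bM^sD^2\zeta)+\vec\beta\cdot D\zeta\big).
\]
By Sobolev's inequality and $p_0>d$, the right side has $L^2$ norm at most $C_\zeta\norm{\vec\Phi}_{L^2}$. Using $\zeta\phi$ in \eqref{veryweak}, we find that $\abs{\int\zeta v\dv\vec\Phi}\le C_{\zeta,v,\vec F}\norm{\vec\Phi}_{L^2}$. Hence $\zeta v\in H^1$.
\end{proof}

\subsection*{Conclusion}
In the dilated variables of the last proof, $\bM$ is close to $\bA_0$ in $\cX$. Apply Lemma~\ref{lemC1} to \eqref{veq}. The Caccioppoli inequality and the local maximum principle give $(\fint_{B_{3R/4}}\abs{Dv}^2)^{1/2}\le C(R^{-1}\fint_{B_R}\abs v+\norm{\vec F}_{L^\infty})$, and the estimate of Theorem~\ref{thm1} follows by a covering. If $u(z)=0$, then
\[
u(x)=W(x)\big(Dv(z)\cdot(x-z)+o(\abs{x-z})\big).
\]
Since $W$ is continuous, $u$ is differentiable at $z$. \qed

\begin{remark}\label{rmkmod}
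The proof also gives rates. Let $\vartheta_f(t)=\sup_{\abs y\le t}\norm{f(\cdot+y)-f}_\cX$. For $\abs y\le t$, the difference $f'=f(\cdot+y)-f$ satisfies $\mu_k(f')\le C\min(1,2^kt)\mu_k(f)$ and $\sigma_k(f')\le\min(2\sigma_k(f),\norm{f'}_{L^\infty})$. So $\vartheta_f(t)\to0$ at a rate determined by a majorant of $f$. Convolutions commute with translations. Taking differences in \eqref{fix1} and \eqref{fix0} therefore bounds the moduli of continuity of $W$ and $D(u/W)$ in terms of $\vartheta_{\bA}$, $\vartheta_{\vec g}$, and a power of $t$. If $\bA,\vec g\in C^\gamma$ with $0<\gamma\le1-d/p_0$, the same proof with $C^\gamma$ in place of $\cX$ gives $W\in C^\gamma$ and $u/W\in C^{1,\gamma}$.
\end{remark}

\section{Proof of Theorem~\ref{thm2}}\label{sec3}

Let $\Omega$ satisfy \eqref{cdc}, and let $B=B_r(\xi)$ with $\xi\in\partial\Omega$. We call $v$ an \emph{$\bM$-solution in $B$ with datum $\vec F$} if $\dv(\bM Dv)=\dv\vec F$ in $\Omega\cap B$ and $\zeta v\in H_0^1(\Omega)$ for all $\zeta\in C_c^\infty(B)$. The datum is not mentioned when it is zero. A continuous $H^1_{\rm loc}$ solution vanishing on $\partial\Omega\cap B$ is of this kind, by the Caccioppoli inequality for $(\pm v-\varepsilon)^+$.

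We use two known consequences of \eqref{cdc}. The first is Hardy's inequality \cite{Anc86,Lew}:
\begin{equation}\label{hardy}
\int_\Omega\phi^2/d_x^2\le C\int_\Omega\abs{D\phi}^2,\qquad\phi\in H_0^1(\Omega).
\end{equation}
The second is the boundary De Giorgi--Moser estimate (see \cite[Chapter 8]{GT} and \cite[Chapter 6]{HKM}): for some $\gamma_0>0$,
\begin{equation}\label{dgm}
\sup_{B_{r/2}}\abs v+r^{\gamma_0}[v]_{C^{\gamma_0}(B_{r/2})}+r\Big(\fint_{B_{r/2}}\abs{Dv}^2\Big)^{1/2}\le C\Big(\fint_{B_r}\abs v+r\norm{\vec F}_{L^\infty}\Big).
\end{equation}

\subsection{An approximation lemma}

\begin{lemma}\label{lemapp}
Let $\bM$ and $\bN$ be admissible with a common majorant, let $\vec F\in\cX$, and let $t_0\ge1$. There are a constant $C$ independent of $\vec F$ and a sequence $\varepsilon_k\ge0$ with $\sum\varepsilon_k\le C$ such that the following holds. Let $\xi\in\partial\Omega$, $r=2^{-k}\le1$, $B=B_r(\xi)$, and $0<t\le t_0$. For each $\bM$-solution $v$ in $B$ with datum $\vec F$, there is an $\bN$-solution $w$ in $B_{r/8}(\xi)$ with
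\[
\fint_{B_{r/8}(\xi)}\abs{v-w}\le C\big(\varepsilon_k+\abs{(t\bM^s-\bN^s)_B}\big)\Big(\fint_B\abs v+r\norm{\vec F}_\cX\Big).
\]
The constant and the sequence depend on $\bM$ and $\bN$ only through their ellipticity constants and the majorant.
\end{lemma}

\begin{proof}
Normalize so that $r^{-1}\fint_B\abs v+\norm{\vec F}_\cX=1$. If $\vec F\ne0$, add to the majorant the sequence $\mu_l+\sigma_l^2$ of $\vec F/\norm{\vec F}_\cX$, whose sum is at most $2$. Define $e_j$ from this enlarged majorant as in Lemma~\ref{lemX}(d).

\emph{Step 1: duality.} Put
\[
\bE=t\bM-\bN-(t\bM^a-\bN^a)_B,\qquad\vec G=t\vec F-t(\vec F)_B-\bE Dv.
\]
Then $(\bE)_B=(t\bM^s-\bN^s)_B$. A constant skew-symmetric matrix does not contribute to the equation, so $\dv(\bN Dv)=\dv\vec G$. Let $U=\Omega\cap B$, and let $\zeta\in C_c^\infty(B_{r/4}(\xi))$ be a standard cutoff equal to $1$ on $B_{r/8}(\xi)$. Solve
\[
\dv(\bN Dz)=\dv(\zeta\vec G),\qquad z\in H_0^1(U).
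\]
Then $w=v-z$ is an $\bN$-solution in $B_{r/8}(\xi)$. Let $\psi=\operatorname{sgn}z$, and let $\phi\in H_0^1(U)$ solve $\dv(\bN^TD\phi)=\psi$. We have
\begin{equation}\label{dual}
\int_U\abs z=-\int_U\zeta\vec G\cdot D\phi.
\end{equation}

\emph{Step 2: a weighted bound for $\phi$.} Let $\rho=\max(d_x,\tau)^{-2\gamma}$ with $\tau>0$ and $0<\gamma<\frac12$, so that $\abs{D\rho}\le2\gamma\rho/d_x$. For small $\gamma$, \eqref{hardy} applied to $\rho^{1/2}\phi$ gives $\int\rho\phi^2/d_x^2\le C\int\rho\abs{D\phi}^2$. Testing the equation with $\rho\phi$ gives
\[
\int_U\rho\abs{D\phi}^2\le C\gamma\int_U\rho\abs{D\phi}\frac{\abs\phi}{d_x}+C\int_U\rho\abs\phi.
\]
Fix $\gamma$ so small that the first term on the right can be absorbed. Letting $\tau\to0$, we obtain
\begin{equation}\label{weight}
\int_Ud_x^{-2\gamma}\abs{D\phi}^2\le C\int_Ud_x^{2-2\gamma}\le Cr^{d+2-2\gamma}.
\end{equation}

\emph{Step 3: the estimate on a Whitney ball.} Cover $\Omega$ by balls $B_i$ with centers $x_i$ and radii $\rho_i=d_{x_i}/100$, such that the balls $4B_i$ have bounded overlap. Let $\eta_i\in C_c^\infty(B_i)$ be a partition of unity with $\abs{D\eta_i}\le C/\rho_i$. We keep only the balls meeting $B_{r/4}(\xi)$. These satisfy $4B_i\subset\Omega\cap B_{r/2}(\xi)$. For $j\ge k$, let $I_j$ be the set of indices with $2^{-j-1}<\rho_i\le2^{-j}$.

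Fix $i\in I_j$ and put
\[
Q_i=\Big(\fint_{4B_i}\abs{Dv}^2\Big)^{1/2}+1,\qquad Q_i'=\Big(\fint_{4B_i}\abs{D\phi}^2\Big)^{1/2}+\rho_i.
\]
By Lemma~\ref{lemC1}, $\abs{Dv}\le CQ_i$ and $\abs{D\phi}\le CQ_i'$ in $2B_i$. Let $v'$ and $\phi'$ have the boundary values of $v$ and $\phi$ on $\partial(2B_i)$ and solve
\[
\dv\big((\bM)_{2B_i}Dv'\big)=0,\qquad\dv\big((\bN^T)_{2B_i}D\phi'\big)=\psi\qquad\text{in }2B_i.
\]
The energy inequality and Lemma~\ref{lemX}(d) give
\[
\fint_{2B_i}\abs{Dv-Dv'}^2\le Ce_jQ_i^2,\qquad\fint_{2B_i}\abs{D\phi-D\phi'}^2\le Ce_jQ_i'^2.
\]
By interior estimates for constant coefficients, the scale invariant $C^{1/2}(B_i)$ norms of $Dv'$ and $D\phi'$ are at most $CQ_i$ and $CQ_i'$.

Consider
\[
\fint_{B_i}\eta_i\zeta\,\big(\bE-(\bE)_{B_i}\big)Dv\cdot D\phi.
\]
By the Cauchy--Schwarz inequality, replacing $Dv$ and $D\phi$ with $Dv'$ and $D\phi'$ changes this by at most $Ce_j^{1/2}e_j^{1/2}Q_iQ_i'$. After the replacement, Lemma~\ref{lemX}(d) bounds it by $Ce_jQ_iQ_i'$. The term containing $\vec F-(\vec F)_{B_i}$ is estimated in the same way. Also,
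\[
\abs{(\bE)_{B_i}-(\bE)_B}+\abs{(\vec F)_{B_i}-(\vec F)_B}\le C\sum_{l=k}^je_l.
\]
Altogether,
\begin{equation}\label{local}
\Abs{\int\eta_i\zeta\vec G\cdot D\phi}\le C\Big(\abs{(\bE)_B}+\sum_{l=k}^je_l\Big)\abs{B_i}Q_iQ_i'.
\end{equation}

\emph{Step 4: summation.} By \eqref{dgm} and \eqref{weight},
\[
\sum_{i\in I_j}\abs{B_i}Q_i^2\le Cr^d,\qquad\sum_{i\in I_j}\abs{B_i}Q_i'^2\le Cr^{d+2}2^{-2\gamma(j-k)}.
\]
Therefore \eqref{dual} and \eqref{local} yield
\[
\int_U\abs z\le Cr^{d+1}\sum_{j\ge k}2^{-\gamma(j-k)}\Big(\abs{(\bE)_B}+\sum_{l=k}^je_l\Big)\le Cr^{d+1}\big(\abs{(\bE)_B}+\varepsilon_k\big),
\]
where $\varepsilon_k=\sum_{l\ge k}2^{-\gamma(l-k)}e_l$. This sequence has the required properties.
\end{proof}

\subsection{The Lipschitz bound}
Let $x^o=0$ and $\ell(x)=x\cdot\vec n$. By Lemma~\ref{lemred}, $v=u/W$ is an $\bM$-solution in $B_R$ with datum $\vec F$. For $a\ge0$ and $r\le R$, define
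\[
\cD(a,r)=\frac1r\fint_{B_r}(v-a\ell^+)^+,\qquad Q(r)=\frac1r\fint_{B_r}\abs v+\norm{\vec F}_\cX.
\]
For $r=2^{-k}$, put $\tau(r)=\varepsilon_k+\varrho(r)$. These numbers are summable.

Let $r=2^{-k}\le R$. Apply Lemma~\ref{lemapp} with $t=1$ and the constant matrix $\bN=(\bM^s)_{B_r}$, and let $w$ be the resulting solution. By \eqref{ext}, the affine function $y=\ell+r\varrho(r)$ satisfies $y\ge\ell^+$ on $\overline\Omega\cap B_r$. Let $s=(w-ay)^+$ in $\Omega\cap B_{r/8}$ and $s=0$ elsewhere. This is a continuous subsolution of $\tr(\bN D^2\,\cdot)$ in $B_{r/8}$. It vanishes on the half space $\{y\le0\}$, and
\[
\frac1r\fint_{B_{r/8}}s\le C\big(\cD(a,r)+\tau(r)Q(r)\big).
\]
The local maximum principle and a barrier in the half space give a constant $C_1\ge1$ such that
\[
w\le a'y^+\ \text{ in }B_{r/32},\qquad a':=a+C_1\big(\cD(a,r)+\tau(r)Q(r)\big).
\]
It follows that $\cD(a',r/32)\le C\tau(r)(a'+Q(r))$.

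Start from a dyadic radius $r_1$ and a number $a_1\ge0$, and iterate with $r_{n+1}=r_n/32$ and $a_{n+1}=a_n'$. With $Y_n=a_n+C_1\cD(a_n,r_n)$, we obtain
\begin{equation}\label{iter}
Y_{n+1}\le Y_n+C\tau(r_n)\big(Y_n+Q(r_n)\big),\qquad\cD(a_{n+1},r_{n+1})\le C\tau(r_n)\big(Y_n+Q(r_n)\big).
\end{equation}

First take $r_1\in(R/2,R]$ and $a_1=0$, and let $\widetilde Y_n$ be the corresponding sequence for $-v$. Since $Q(r_n)\le Y_n+\widetilde Y_n+\norm{\vec F}_\cX$, the right side of this inequality grows at each step by a factor of at most $1+C\tau(r_n)$. Hence
\begin{equation}\label{lip}
Q(r)\le Q_*:=CQ(R),\qquad0<r\le R.
\end{equation}
Together with \eqref{dgm}, this proves the estimate in Theorem~\ref{thm2}.

\subsection{Differentiability}
Now start from an arbitrary dyadic $r_1$ and an arbitrary $a_1=a\ge0$. By \eqref{iter} and \eqref{lip}, $a_n$ increases to a limit $a_\infty$ with
\[
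a_\infty+Q_*\le\big(a+C_1\cD(a,r_1)+Q_*\big)\exp\Big(C\sum_n\tau(r_n)\Big),
\]
and $\cD(a_\infty,r)\to0$ as $r\to0$. Define
\[
a^*=\inf\{a\ge0:\cD(a,r)\to0\text{ as }r\to0\}.
\]
The infimum is attained, because $\cD$ is $1$-Lipschitz in $a$. Since $\sum_n\tau(r_n)\to0$ as $r_1\to0$, we have
\begin{equation}\label{mono}
a^*\le a+C_1\liminf_{k\to\infty}\cD(a,2^{-k})\qquad\text{for every }a\ge0.
\end{equation}

By \eqref{lip} and \eqref{dgm}, the functions $v(rx)/r$ are bounded and equicontinuous on $B_1$. Let $V$ be their uniform limit along some sequence of dyadic radii $r_j\to0$. Then $V\le a^*\ell^+$, and $V=0$ on $\{\ell\le0\}$ by \eqref{ext}. A compact subset of $\{V>0\}$ lies in $r_j^{-1}\Omega$ for large $j$. Since $\bM$ and $\vec F$ are continuous, $V$ solves $\tr(\bM^s(0)D^2V)=0$ in $\{V>0\}$. So $V^+$ is a subsolution in $B_1$.

Suppose that $a^*>0$ and $V\not\equiv a^*\ell^+$. Then $a^*\ell-V^+$ is a nonnegative supersolution in $B_1\cap\{\ell>0\}$ that does not vanish identically. By Hopf's lemma, $V\le(a^*-\delta)\ell^+$ in $B_{1/2}$ for some $\delta\in(0,a^*)$. Thus $\cD(a^*-\delta,r_j/2)\to0$, which contradicts \eqref{mono}.

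Hence, if $a^*>0$, every limit $V$ equals $a^*\ell^+$, and $v=a^*\ell^++o(\abs x)$. The same argument applies to $-v$. If the number $a^*$ is zero for both $v$ and $-v$, then every limit vanishes and $v=o(\abs x)$. Finally, $\ell^+=\ell+o(\abs x)$ on $\overline\Omega$ by \eqref{ext}. So $v$ is differentiable at $0$ with derivative parallel to $\vec n$, and the same holds for $u=Wv$. \qed

\section{Proof of Theorem~\ref{thm3}}\label{sec4}

Let $\Omega$ be uniform and satisfy \eqref{cdc}, and let $\bN$ be admissible. We recall two standard facts, which use only the boundedness and ellipticity of $\bN$. There are $R_\Omega\in(0,1]$ and $K\ge8$ such that, if $\xi\in\partial\Omega$, $Kr\le R_\Omega$, and $H,H'$ are positive $\bN$-solutions in $B_{Kr}(\xi)$, then
\begin{gather}
\frac{H(x)}{H(x')}\le C\frac{H'(x)}{H'(x')},\qquad x,x'\in\Omega\cap B_r(\xi),\label{bhp}\\
\overline H(r):=\sup_{B_r(\xi)}H\le C_\eta H(x),\qquad x\in\Omega\cap B_r(\xi),\quad d_x\ge\eta r.\label{carl}
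\end{gather}
The boundary Harnack principle \eqref{bhp} is proved for non-symmetric operators in \cite{LS}. The Carleson estimate \eqref{carl} follows from \eqref{dgm} and Harnack chains as in \cite{CFMS}. Each $B_r(\xi)$ contains a point of $\Omega$ with $d_x\gtrsim r$, so $\overline H(r)\le C\overline H(r/2)$.

We need a version of \eqref{bhp} for an $\bN$-solution $w$ in $B_r(\xi)$ that may change sign. In $\Omega\cap B_{r/2}(\xi)$, write $w$ as the difference of the solutions with boundary values $w^+$ and $w^-$. Then \eqref{dgm}, \eqref{bhp}, and \eqref{carl} bound $w/H$ near $\xi$, and the usual iteration of \eqref{bhp} gives decay of its oscillation. After enlarging $K$, we obtain $\gamma>0$ and a number $a$ such that
\begin{equation}\label{bhp2}
\abs a+\Big(\frac r{\abs{x-\xi}}\Big)^\gamma\Abs{\frac{w(x)}{H(x)}-a}\le\frac C{\overline H(r)}\fint_{B_r(\xi)}\abs w,\qquad x\in\Omega\cap B_{r/K}(\xi).
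\end{equation}

\subsection{Comparison of two operators}
Let $\bM,\bN$ be admissible with a common majorant $(\alpha_k)$, and fix $t_0\ge1$. For a ball $B$ of radius $2^{-k}$, consider the condition
\begin{equation}\label{close}
\abs{(t\bM^s-\bN^s)_B}\le\alpha_k\quad\text{for some }t\in[1/t_0,t_0].
\end{equation}
Up to a constant factor in $\alpha_k$, it is symmetric in $\bM$ and $\bN$.

\begin{lemma}\label{lemcomp}
Let $\xi\in\partial\Omega$ and $R\le R_\Omega$. Let $v$ be an $\bM$-solution and $H$ a positive $\bN$-solution in $B_R(\xi)$. Put $Y=\sup_{B_{R/K}(\xi)}\abs v/\overline H(R/K)$.
\begin{enumerate}
\item[(a)] Suppose that \eqref{close} holds for all balls of dyadic radius in $B_R(\xi)$ centered at $\xi$. Then there is $a(\xi)$ with $\abs{a(\xi)}\le CY$ and
\[
\sup_{B_r(\xi)}\abs{v-a(\xi)H}\le Y\varpi(r/R)\,\overline H(r),\qquad0<r\le R/K.
\]
Here $\varpi$ is bounded and nondecreasing, and $\varpi(0^+)=0$.
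\item[(b)] Suppose that \eqref{close} holds for all balls of dyadic radius in $B_R(\xi)$ centered on $\partial\Omega$. Then $v/H$ extends continuously to $\overline\Omega\cap B_{R/(16K)}(\xi)$, and $\abs{v/H}\le CY$ there. If $v>0$, then also $v/H\ge Y/C$ there.
\end{enumerate}
Neither $C$ nor $\varpi$ depends on $\xi$, $R$, $v$, or $H$.
\end{lemma}

\begin{proof}
(a) Let $r_0'\in(R/2K,R/K]$ be dyadic, and let $r_n'=\theta^nr_0'$, where $\theta\le1/(8K)$ is a dyadic number to be chosen. If $r_n'=2^{-k}$, put $\tau_n=\varepsilon_k+\alpha_k$. We construct numbers $a_n$, starting from $a_0=0$, and set
\[
E_n=\frac1{\overline H(r_n')}\fint_{B_{r_n'}(\xi)}\abs{v-a_nH}.
\]
Thus $E_0\le CY$. Lemma~\ref{lemapp} provides an $\bN$-solution $w$ with
\[
\fint_{B_{r_n'/8}(\xi)}\abs{v-w}\le C\tau_n(\abs{a_n}+E_n)\,\overline H(r_n').
\]
Apply \eqref{bhp2} to $w-a_nH$ in $B_{r_n'/8}(\xi)$, and call the resulting number $a_{n+1}-a_n$. By the doubling property of $\overline H$,
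\begin{align*}
\abs{a_{n+1}-a_n}&\le C_2E_n+C\tau_n(\abs{a_n}+E_n),\\
E_{n+1}&\le C_2\theta^\gamma E_n+C_\theta\tau_n(\abs{a_n}+E_n),
\end{align*}
where $C_2\ge1$ is independent of $\theta$. Fix $\theta$ with $C_2\theta^\gamma\le\frac12$. Then $\abs{a_n}+2C_2E_n$ grows at each step by a factor of at most $1+C\tau_n$, so it is bounded by $CY$. Hence $E_{n+1}\le\frac12E_n+C\tau_nY$. It follows that $a_n$ converges to some $a(\xi)$, and
\[
E_n+\abs{a_n-a(\xi)}\le CY\Big(2^{-n/2}+\sum_{k\ge n/2}(\varepsilon_k+\alpha_k)\Big).
\]
This proves the assertion with the mean in place of the supremum. By \eqref{dgm}, applied to $v$ and to $H$, the scale invariant $C^{\gamma_0}$ norm of $v-a(\xi)H$ on $B_{r/2}(\xi)$ is at most $CY\overline H(r)$. Interpolation between these two bounds gives (a).

(b) Apply (a) with radius $R/2$ at the points $\xi'\in\partial\Omega\cap B_{R/(8K)}(\xi)$. By doubling, the corresponding numbers $Y$ are at most a constant times the original one. If $x\in\Omega\cap B_{R/(16K)}(\xi)$ and $\xi'$ is a boundary point nearest to $x$, then \eqref{carl} with $r=2d_x$ gives
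\[
\abs{v(x)/H(x)-a(\xi')}\le CY\varpi(4d_x/R).
\]
If $\abs{\xi'-\xi''}=r$ is small, we evaluate the estimates for $\xi'$ and $\xi''$ at a point $x\in\Omega\cap B_r(\xi')$ with $d_x\gtrsim r$. This gives $\abs{a(\xi')-a(\xi'')}\le CY\varpi(4r/R)$. Continuity and the upper bound follow. If $v>0$, interchange $(v,\bM)$ and $(H,\bN)$. This replaces $Y$ with $1/Y$ and gives the lower bound.
\end{proof}

\subsection*{Conclusion}
If $m\in\cX$ and $B$ has radius $2^{-k}$, then
\begin{equation}\label{cov}
\abs{(m\bA)_B-(m)_B(\bA)_B}\le\sigma_k(m)\sigma_k(\bA).
\end{equation}
The right side is summable. Suppose that $\bM^s=m\bA$ and $\bN^s=m'\bA$ in $B$, where $m,m'\in\cX$ are bounded below by positive constants. Then, after enlarging the majorant, \eqref{close} holds with $t=(m')_B/(m)_B$.

To prove (i), fix $\xi\in\partial\Omega\cap B_R(x^o)$. By Lemma~\ref{lemred}, near $\xi$ the function $v=u/W$ is an $\bM$-solution with $\bM^s=WZ\bA$. If $\dv(\bA DH)=0$, take $\bN=\bA$. If $\tr(\bA D^2H)=0$, let $\bN$ be the transpose of the matrix given by Lemma~\ref{lemred} for $\vec b=0$ and $c=0$. In both cases $H$ is an $\bN$-solution, and Lemma~\ref{lemcomp}(b) applies.

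To prove (ii), take $\bN=\bA(x^o)$ and $t=1/(WZ)_B$. By \eqref{cov} and the hypothesis, \eqref{close} holds for small balls centered at $x^o$. Lemma~\ref{lemcomp}(a) and the continuity of $W$ give the expansion with $a=W(x^o)a(x^o)$. If $u>0$, interchanging the two solutions gives $\overline H(r)\le C\sup_{B_r(x^o)}v$ for small $r$, which forces $a>0$.

In both cases $\sup_{B_r(x^o)}\abs{u-aH}=o(\overline H(r))$ for some $a$, and $a>0$ if $u>0$. If $H$ is differentiable at $x^o$, or if $u>0$ and $u$ is differentiable at $x^o$, then $\overline H(r)=O(r)$. The last assertion of the theorem follows. \qed

\section{Proof of Theorem~\ref{thm4}}\label{sec5}

We use radial coefficients of Gilbarg--Serrin type. Write $r=\abs x$ and $\vec e=x/r$. Let $g$ be continuous on $[0,\infty)$ with $g(0)=0$ and $\abs g\le\frac14$. Define
\begin{equation}\label{example}
\bA=\mathbf I+g(r)(2\mathbf I-\vec e\otimes\vec e),\qquad
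u=\frac{x_1}{1+g(r)}\exp\Big(-(d-1)\int_r^1\frac{g(t)}{1+g(t)}\frac{dt}t\Big).
\end{equation}
The radial and tangential eigenvalues of $\bA$ are $a=1+g$ and $\tau=1+2g$. Since $g(0)=0$, we have $\abs u\le Cr^{1/2}$.

We check that $\dv^2(\bA u)=0$. For $\varphi\in C_c^\infty(B_1\setminus\{0\})$, define $\psi$ by $r\psi(r)=\int_{S^{d-1}}\varphi(r\vec e)e_1\,d\vec e$. Write $u=U(r)e_1$ and $P=ar^dU$. In polar coordinates,
\[
\int u\tr(\bA D^2\varphi)=\int_0^1P\Big(\psi''+\frac{2+(d-1)\tau/a}r\,\psi'\Big)\,dr.
\]
This vanishes, because $rP'=(2+(d-1)\tau/a)P$ by \eqref{example}. The origin is removable by a cutoff, since $\rho^{-2}\int_{B_\rho}\abs u\to0$ as $\rho\to0$. It remains to choose $g$ so that the exponent in \eqref{example} tends to $+\infty$.

(a) Take $g(r)=-\varepsilon\omega(\min(r,1))$ with small $\varepsilon>0$. The exponent tends to $+\infty$, and the concavity of $\omega$ gives $\abs{\bA(x)-\bA(y)}\le C\varepsilon\omega(\abs{x-y})$. Hence $\mu_k(\bA)+\sigma_k(\bA)\le C\omega(2^{-k})$ for $k\ge1$. For the last assertion of (a), take $\omega(t)=1/\log(1/t)$ near $0$.

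(b) For $n\ge1$, let $R_1=\frac12$, $r_n=R_n\exp(-16^n)$, and $R_{n+1}=r_n$. Choose $\chi_n\in C_c^\infty((r_n,R_n))$ with $0\le\chi_n\le1$, $\chi_n=1$ on $[2r_n,R_n/2]$, and $\abs{\chi_n'}\le C/r$. Put
\[
g(r)=\sum_{n\ge1}4^{-n}\chi_n(r)\sin(r/r_n).
\]
Integration by parts shows that $\int_r^1g(t)\,dt/t$ is bounded. Each term of the series contributes at least a fixed positive amount to $\int_0^1g(t)^2\,dt/t$. Since $-g/(1+g)=-g+g^2/(1+g)$, the exponent tends to $+\infty$.

Each entry of $\bA-\mathbf I$ has the form $\sum4^{-n}f_n$, where $f_n=\chi_n(r)\sin(r/r_n)\Theta(\vec e)$ and $\Theta$ is smooth. We have $\abs{Df_n}\le C/r_n$. Moreover,
\[
f_n=-\dv\big(r_n\cos(r/r_n)\chi_n\Theta\vec e\big)+O(r_n/\abs x).
\]
As $d\ge2$, the function $1/\abs x$ is locally integrable, and we obtain
\[
\mu_k(f_n)\le C\min\Big(2^kr_n,\frac1{2^kr_n}\Big),\qquad\sigma_k(f_n)\le C\min\Big(1,\frac1{2^kr_n},(2^kR_n)^{d/2}\Big).
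\]
Thus $\sum_k\mu_k(f_n)\le C$ and $\sum_k\sigma_k(f_n)^s\le C16^n$. It follows that $\sum_k\mu_k(\bA)<\infty$. By Minkowski's inequality, $(\sum_k\sigma_k(\bA)^s)^{1/s}\le C\sum_n4^{-n}16^{n/s}$, which is finite for $s>2$. \qed

\section{Applications to Green's function estimates}\label{sec6}

Let $d\ge3$ and $L_0=\tr(\bA D^2\,\cdot)$. By the Green's function of $L_0$ in $\Omega$ we mean the kernel $G$ such that, for bounded $f$, the function $\phi=\int_\Omega G(\cdot,y)f(y)\,dy$ is the solution in $W^{2,d}_{\rm loc}(\Omega)\cap C(\overline\Omega)$ of $-L_0\phi=f$ with $\phi=0$ on $\partial\Omega$. For admissible $\bN$, let $G_\bN$ be the Green's function of $-\dv(\bN D\,\cdot)$ in $\Omega$. We write $f\approx g$ if $f/g$ lies between two positive constants depending only on $\bA$ and $\Omega$.

\begin{theorem}\label{thm5}
Let $\bA\in\cX$ satisfy \eqref{ell}, and let $\Omega\subset\bR^d$, $d\ge3$, be a bounded uniform domain satisfying \eqref{cdc}. Then $G$ exists, and
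\[
G(x,y)\approx G_\bA(x,y)\approx G(y,x),\qquad x\ne y\in\Omega.
\]
If $\Omega$ is a $C^{1,\mathrm{Dini}}$ domain, then
\begin{equation}\label{green}
G(x,y)\approx\frac1{\abs{x-y}^{d-2}}\min\Big(1,\frac{d_x}{\abs{x-y}}\Big)\min\Big(1,\frac{d_y}{\abs{x-y}}\Big).
\end{equation}
\end{theorem}

\begin{proof}
By a translation and a dilation, we may assume that $\Omega\subset B_1$.

\emph{Step 1: a global reduction.} Let $B'$ be a closed ball in $B_8\setminus\overline{B_6}$, and let $\psi\ge0$ be a nonzero smooth function supported in $B'$. For $f\in L^s(B_8)$ with $1<s<\infty$, let $\phi_f\in W^{2,s}\cap W_0^{1,s}(B_8)$ solve $-L_0\phi_f=f$ \cite[Theorem 9.15]{GT}. The functional $f\mapsto\int\psi\phi_f$ is nonnegative and bounded on each $L^s$. It is therefore represented by some $W\ge0$ that belongs to every $L^s$ and satisfies $L_0^*W=-\psi$.

By Lemmas \ref{lemred} and \ref{lemC1}, locally in $B_8\setminus B'$ the function $W$ is the product of a positive function in $\cX$ and a $C^1$ solution of an equation in divergence form. By Harnack's inequality, it is either positive or identically zero in this connected set. In the second case, testing with a cutoff equal to $1$ near $B'$ would give $\int\psi=0$. So $W$ agrees on $B_4$ with a function in $\cX$ that has a positive lower bound. Lemma~\ref{lemskew} now gives an admissible $\bN$ such that
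\[
\bN^s=W\bA,\qquad WL_0\phi=\dv(\bN D\phi)\qquad\text{in }B_2.
\]

We claim that $G(x,y)=G_\bN(x,y)W(y)$. Indeed, the $H_0^1(\Omega)$ solution of $-\dv(\bN D\phi)=Wf$ belongs to $C(\overline\Omega)$. On each ball compactly contained in $\Omega$, the maximum principle identifies it with the $W^{2,d}_{\rm loc}$ solution of $-L_0\phi=f$ having the same boundary values \cite[Corollary 9.18]{GT}. It thus suffices to estimate $G_\bN$.

\emph{Step 2: comparison with $G_\bA$.} By \cite{GW}, $G_\bN(x,y)\le C\abs{x-y}^{2-d}$, and the reverse inequality holds when $\abs{x-y}\le d_y/2$. Off the diagonal, $G_\bN$ solves the equation with matrix $\bN$ in $x$ and the equation with matrix $\bN^T$ in $y$, with zero boundary values. By Harnack chains,
\begin{equation}\label{inner}
G_\bN(x,y)\approx\abs{x-y}^{2-d}\approx G_\bA(x,y)\qquad\text{if }\min(d_x,d_y)\gtrsim\abs{x-y}.
\end{equation}

For general $x\ne y$, put $r=\abs{x-y}$ and $R=\eta r$, where $\eta\le\frac18$ is a small fixed number. If $d_x\ge R/(16K)$, let $x'=x$. Otherwise, let $\xi$ be a boundary point nearest to $x$, and choose $x'\in\Omega\cap B_{R/(16K)}(\xi)$ with $d_{x'}\approx r$. Define $y'$ in the same way. Then $\abs{x'-y'}\approx r$. By \eqref{cov}, any two of $\bN$, $\bN^T$, and $\bA$ satisfy \eqref{close}. Applying Lemma~\ref{lemcomp}(b) in each variable and then \eqref{inner}, we get
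\[
\frac{G_\bN(x,y)}{G_\bA(x,y)}\approx\frac{G_\bN(x',y)}{G_\bA(x',y)}\approx\frac{G_\bN(x',y')}{G_\bA(x',y')}\approx1.
\]
Since $G_\bA$ is symmetric, the first assertion follows.

\emph{Step 3: $C^{1,\mathrm{Dini}}$ domains.} By \cite{Lie}, there is a regularized distance $\rho\in C^1(\overline\Omega)\cap C^2(\Omega)$ with $\rho\approx d_x$ such that, near $\partial\Omega$, $\abs{D\rho}\approx1$ and $\abs{D^2\rho}\le\varrho(\rho)/\rho$. Here $\varrho$ is a continuous Dini function. Put
\[
\Phi_\pm(t)=t\pm C_3\int_0^t\int_0^s\frac{\varrho(\tau)}\tau\,d\tau\,ds.
\]
Choose $C_3$ large and then $\rho_0$ small. In the strip $\{0<\rho<\rho_0\}$ we then have $\frac12\le\Phi_\pm'(\rho)\le\frac32$ and $\pm L_0\Phi_\pm(\rho)\ge0$. Let $H_0$ solve $\dv(\bN DH_0)=0$ in this strip with boundary values $\rho$. The maximum principle gives $\frac12\Phi_+(\rho)\le H_0\le2\Phi_-(\rho)$, so $H_0\approx d_x$.

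Repeat Step 2 with $H_0$ in place of $G_\bA$ as the comparison solution in each variable. This yields
\[
G_\bN(x,y)\approx\frac{d_x}{d_{x'}}\,\frac{d_y}{d_{y'}}\,G_\bN(x',y'),
\]
which is \eqref{green} in view of \eqref{inner}.
\end{proof}

\begin{remark}
The construction of $H_0$ is valid for all $d\ge2$, and $L_0H_0=0$. So Theorem~\ref{thm3}(i) gives the Hopf--Oleinik lemma in $C^{1,\mathrm{Dini}}$ domains under \eqref{hyp}: a positive solution of $L^*u=0$ vanishing on an open part of the boundary is comparable to $d_x$ near each point of that part.
\end{remark}

\section{Appendix}

\subsection*{Proof of Lemma~\ref{lemX}}
Two balls of radius $r$ whose centers are at most $r$ apart have means differing by at most $C\omega_f(r)$. Let $K$ be a Schwartz function, $K_k=2^{kd}K(2^k\cdot)$, and $B=B_{2^{-k}}(x)$. Using chains of such balls, we get
\begin{equation}\label{chain}
\begin{aligned}
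\int\abs{K_k(x-y)}\,\abs{f(y)-(f)_B}\,dy&\le C\omega_f(2^{-k}),\\
\int\abs{K_k(x-y)}\,\abs{f(y)-(f)_B}^2\,dy&\le C\sigma_k(f)^2.
\end{aligned}
\end{equation}
The same argument shows that the suprema of the mean oscillations at comparable radii are comparable. We also use Bernstein's inequality $\norm{DP_lf}_{L^\infty}\le C2^l\mu_l(f)$. We write $\widetilde P_l$ for a standard smooth frequency cutoff at scale $2^l$ with $\widetilde P_lP_l=P_l$, whose symbol is even and vanishes near the origin if $l\ge1$.

(a) Completeness follows from Fatou's lemma. For $k\ge1$, the kernel $K_k$ of $P_k$ has mean zero. So \eqref{chain} gives $\mu_k(f)\le C\omega_f(2^{-k})$. Also $\sigma_k(f)^2\le2\norm f_{L^\infty}\omega_f(2^{-k})$. Hence bounded DMO functions belong to $\cX$. For H\"older functions, $\mu_k$ and $\sigma_k$ decay geometrically.

For products, we have $\sigma_k(fg)\le\norm f_{L^\infty}\sigma_k(g)+\norm g_{L^\infty}\sigma_k(f)$. For $k\ge1$,
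\[
P_k(fg)(x)=(f)_BP_kg(x)+(g)_BP_kf(x)+\int K_k(x-y)\big(f(y)-(f)_B\big)\big(g(y)-(g)_B\big)\,dy.
\]
By \eqref{chain},
\[
\mu_k(fg)\le\norm f_{L^\infty}\mu_k(g)+\norm g_{L^\infty}\mu_k(f)+C\sigma_k(f)\sigma_k(g).
\]
Summing over $k$ and using the Cauchy--Schwarz inequality proves (a).

(b) Let $T$ be the multiplier. The kernels of $T\widetilde P_k$ are bounded in $L^1$, so $\mu_k(Tf)\le C\mu_k(f)$. For $k\ge1$, put $g=f-P_{\le k}f$. By \eqref{chain}, $\fint_B\abs g^2\le C\sigma_k(f)^2$ for every ball $B$ of radius $2^{-k}$. We have $Tg=T(I-P_{\le k-1})g$. The operator $T(I-P_{\le k-1})$ is bounded on $L^2$, and its kernel is bounded by $C2^{-k}\abs x^{-d-1}$ away from the origin. Splitting $g$ into its parts inside and outside $2B$ gives $\fint_B\abs{Tg}^2\le C\sigma_k(f)^2$. Applying Bernstein's inequality to $TP_{\le k}f$, we conclude that
\[
\sigma_k(Tf)\le C\sigma_k(f)+C\sum_{l\le k}2^{l-k}\mu_l(f).
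\]
The right side is square summable, and (b) follows.

(c) We have $\mu_k(f_n)=\mu_{k+n}(f)$ for $k\ge1$, $\mu_0(f_n)\le\sum_{l\le n}\mu_l(f)$, and $\sigma_k(f_n)=\sigma_{k+n}(f)$. Thus $\norm{f_n}_\cX\le\norm f_\cX$. The map $f\mapsto f(2\,\cdot)$ shifts the indices in the other direction, and the finitely many remaining terms are bounded by $C\norm f_{L^\infty}$. Put
\[
\delta_n=\sum_{l\le n}2^{l-n}\mu_l(f)+\sum_{l>n}\mu_l(f)+\Big(\sum_{l\ge n}\sigma_l(f)^2\Big)^{1/2},\qquad g=P_0f_n.
\]
Then $\norm{Dg}_{L^\infty}+\abs{g(0)-f(x_0)}\le C\delta_n$, and so $\norm{\zeta(g-f(x_0))}_{C^1}\le C_\zeta\delta_n$. Moreover, $\norm{f_n-g}_\cX\le C\delta_n$, because $\sigma_k(f_n-g)\le\sigma_{k+n}(f)+C2^{-k}\delta_n$. Now use (a) and the fact that $\delta_n\to0$.

(d) The first inequality follows from the comparability of mean oscillations at comparable radii. Let $x$ be the center of $B$. Suppose that $\Theta$ vanishes outside $B$ and satisfies
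\[
\abs\Theta\le1,\qquad\norm{\Theta(\cdot+y)-\Theta}_{L^1}\le C\abs B(\abs y/\rho)^{1/2}\quad\text{for all }y.
\]
This covers both $1_B$ and the function in the statement, after normalization. For $l>j$ we have $\int\Theta P_lf=\int\widetilde P_l\Theta\,P_lf$ and $\norm{\widetilde P_l\Theta}_{L^1}\le C\abs B2^{(j-l)/2}$. For $l\le j$ we have $\abs{P_lf-P_lf(x)}\le C2^{l-j}\mu_l(f)$ on $B$. Hence
\[
\Abs{\fint_B\big(f-P_{\le j}f(x)\big)\Theta}\le Ce_j.
\]
The choice $\Theta=1_B$ gives $\abs{(f)_B-P_{\le j}f(x)}\le Ce_j$, and the second inequality follows. Finally, if $x'$ is the center of $B'$, then
\[
\abs{P_{\le j}f(x)-P_{\le k}f(x')}\le\sum_{k<l\le j}\mu_l(f)+C\sum_{l\le k}2^{l-k}\mu_l(f)\le C\sum_{l=k}^je_l.
\]
This proves the last assertion. \qed

\end{document}
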